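\documentclass[prl,nofootinbib,aps,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{slashed}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\stau}{{\widetilde{\tau}_1}}
\newcommand{\gr}{{\widetilde{G}}}
\newcommand{\mgr}{m_{\widetilde{G}}}
\newcommand{\mstau}{m_{\widetilde{\tau}_1}}
\newcommand{\taustau}{\tau_{\widetilde{\tau}_1}}
\newcommand{\TR}{T_{\mathrm{R}}}
\newcommand{\mhalf}{m_{1/2}}
\newcommand{\XD}{X_{\mathrm{D}}}
\newcommand{\XT}{X_{\mathrm{T}}}
\newcommand{\Xinj}{X_{\mathrm{inj}}}

\begin{document}

\title{Implications of Primordial Deuterium for the CMSSM with Gravitino Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gravitino dark matter in the constrained minimal supersymmetric
Standard Model (CMSSM) with a long-lived stau. Rare stau decays into $Z$ bosons
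inject neutrons at the end of nucleosynthesis. We derive closed-form lower
bounds on the $Z$ branching ratio, for arbitrary stau mixing, and on the
deuterium that the neutrons leave behind. For typical thermal stau yields and a
shower multiplication calibrated on a published simulation, the measured D/H
limits the lifetime of a $1.2$--$3\,\TeV$ stau to $600\,\s\,(1\,\TeV/\mstau)$.
This is 10 to 25 times shorter than the limit from catalyzed $^6$Li production.
For $\mgr\ge50\,\GeV$ it implies
$\mhalf\gtrsim3.8\,\TeV\,(\mgr/100\,\GeV)^{1/2}$ and a reheating temperature
below $2.6\times10^7\,\GeV\,[1-(\mgr/235\,\GeV)^{3/2}]$. Slightly weaker limits
hold for $\mgr\ge90\,\GeV$ with no shower multiplication at all.
\end{abstract}

\maketitle

\section{Introduction}

Big Bang Nucleosynthesis (BBN) constrains relics that outlive the first minutes
of the Universe. Supersymmetry provides such a relic when the gravitino $\gr$ is
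the lightest superparticle, R-parity is conserved, and the lighter stau $\stau$
is the next-to-lightest superparticle (NLSP). The decay $\stau\to\tau\gr$ gives
the lifetime
\begin{align}
\label{eq:life}
\taustau=\frac{0.588\,\s}{(1-\mgr^2/\mstau^2)^4}
\Big(\frac{\mgr}{1\,\GeV}\Big)^{2}\Big(\frac{1\,\TeV}{\mstau}\Big)^{5}.
\end{align}
Negative staus bind to $^4$He and catalyze the production of
$^6$Li~\cite{Pospelov}. From this catalyzed BBN (CBBN) effect, Pradler and
Steffen~\cite{PS} obtained three limits in the CMSSM,
\begin{subequations}
\label{eq:old}
\begin{align}
\taustau&\lesssim5\times10^3\,\s, \label{eq:oldtau}\\
\mhalf&\ge0.9\,\TeV\,(\mgr/10\,\GeV)^{2/5}, \label{eq:oldm}\\
\TR&\lesssim4.9\times10^7\,\GeV\,(\mgr/10\,\GeV)^{1/5}, \label{eq:oldTR}
\end{align}
\end{subequations}
where $\mhalf$ is the universal gaugino mass and $\TR$ the reheating
temperature. They assumed a standard thermal history and the typical stau
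number-to-entropy ratio~\cite{Asaka}
\begin{align}
\label{eq:yield}
Y_{\stau}\ge7\times10^{-13}\,(\mstau/1\,\TeV).
\end{align}

In this work we keep these assumptions and tighten all three limits for
$\mgr\ge50\,\GeV$. The additional input is the deuterium abundance, which is now
measured to one percent. We first bound the rate of $\stau\to\tau\gr Z$ from
below, independently of the stau mixing and the gaugino masses. We then bound
from below the response of D/H to injected neutrons. Both steps are analytic.
One quantity is not derived here, namely the factor $\kappa$ by which nuclear
showers multiply the effect of the primary neutrons. We calibrate it on
Ref.~\cite{Jedamzik} and also give every limit for $\kappa=1$.

Hadronic stau decays have been studied before. The three- and four-body widths
were evaluated numerically in Refs.~\cite{FST,Steffen}, and
Refs.~\cite{Steffen,PS06,KKMY} showed that D can be more restrictive than $^6$Li
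for heavy staus. Those exclusion curves rest on the shower calculation of
Ref.~\cite{KKM}. Its authors later included the conversion of fast neutrons into
protons and found that it weakens the constraints by 50--80\%~\cite{KKMT}. The
most complete CMSSM study known to us~\cite{Bailly} uses an independent shower
code, but admits $\mathrm{D/H}$ up to $5.3\times10^{-5}$. This is an excess about
18 times larger than is allowed today, and the limits of that study are set by
$^6$Li. The modern analyses~\cite{KKMT,Bianco} treat generic two-body decays
and, in Ref.~\cite{KKMT}, unstable gravitinos. To our knowledge the precise D/H
has not been turned into parameter-independent limits of the type~(\ref{eq:old}).

\section{Neutron production in stau decays}

Consider $\stau(P)\to\tau(p)\,\gr(p')\,Z(k)$. Our limits will lie at
$\mgr/\mstau<0.1$, so we use the goldstino couplings~\cite{LeeWu}. We neglect
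$m_\tau$, and also higgsino effects, which are suppressed by $m_Z/|\mu|$. In
units with $\mstau=1$, define
\begin{gather}
r=m_Z^2,\qquad x=2P\!\cdot\!k,\qquad y=(p+k)^2,\nonumber\\
w=(p'+k)^2=x-y,\qquad \hat s=(p+p')^2=1-x+r,\nonumber\\
\lambda=\sqrt{x^2-4r},\qquad y_\pm=(x\pm\lambda)/2 .
\end{gather}
The phase space is $2\sqrt r\le x\le1+r$, $y_-\le y\le y_+$, and $y_+y_-=r$.

Let $U_\chi$, with $\chi=\mathrm{L,R}$, be the chiral components of $\stau$. The
two-body amplitude for a tau of chirality $\chi$ is $A\,U_\chi\,\bar uv$. For the
same goldstino helicity, the three-body amplitude is
\begin{align}
\label{eq:amp}
A\,U_\chi g_\chi\,\bar u\Big[
\frac{2p\!\cdot\!\epsilon+\slashed\epsilon\slashed k}{y}
+a(x)\,P\!\cdot\!\epsilon-h\,\slashed\epsilon\slashed k\Big]v .
\end{align}
The other goldstino helicity adds incoherently and is dropped. The couplings of
the tau to the $Z$ are $g_{\rm R}=e\tan\theta_W$ and
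$|g_{\rm L}|=1.16\,g_{\rm R}$.

The first term in~(\ref{eq:amp}) is emission from the tau. The second is
emission from the stau line, with either stau exchanged. Its coefficient
contains the mixing angle and the heavier stau mass, but $x$ is the only
kinematic variable on which it depends. We leave $a(x)$ arbitrary.

The third term is gaugino exchange. With $h_i=M_i^2/(M_i^2-w)$, one has $h=h_1$
for $\chi=\mathrm R$ and $h=(g^2h_2-g'^2h_1)/(g^2-g'^2)$ for $\chi=\mathrm L$.
Since $M_2\ge M_1\ge\mstau$, in both cases
\begin{align}
\label{eq:hmax}
h\le1/(1-w).
\end{align}
As a check of signs, take an unmixed stau, for which $a=-2/(x-r)$. For $r\to0$,
Eq.~(\ref{eq:amp}) then vanishes as $p'\to0$, as it must for a soft goldstino.

In the $\tau\gr$ rest frame, $y=(x-\lambda\cos\vartheta)/2$ and
$|\bar uv|^2=\hat s$. The transverse polarizations satisfy
\begin{gather}
P\!\cdot\!\epsilon_\pm=0,\qquad
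|2p\!\cdot\!\epsilon_\pm|^2=\tfrac12\hat s\sin^2\!\vartheta,\nonumber\\
\bar u\slashed\epsilon_\pm\slashed kv
=\frac{y_\pm-r}{\hat s}\,2p\!\cdot\!\epsilon_\pm\,\bar uv .
\end{gather}
For the longitudinal one, $\epsilon_0=(xk-2rP)/(\sqrt r\lambda)$, we have
$\bar u\slashed\epsilon_0\slashed kv=-(\sqrt r/\lambda)(x-2y)\,\bar uv$. The
branching ratio therefore obeys
\begin{align}
B_Z\ge\sum_\chi\frac{|U_\chi|^2g_\chi^2}{16\pi^2}
\int\!dx\,dy\,(\mathcal T_++\mathcal T_-+\mathcal T_0),
\end{align}
where
\begin{subequations}
\begin{align}
\mathcal T_\pm&=\frac{2(y_+-y)(y-y_-)}{\lambda^2}(1-y_\mp)^2
\Big(\frac1y-hy_\pm\Big)^{2},\\
\mathcal T_0&=\frac{r\hat s}{\lambda^2}\Big|\frac2y-h(x-2y)-c(x)\Big|^2 .
\end{align}
\end{subequations}
Here $c(x)$ collects all terms that do not depend on $y$, including $a(x)$.

We start with the part that does not involve $h$. The $y$ integral of
$\mathcal T_0$ is smallest when $c$ equals the mean of $2/y$, which is
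$2\ell/\lambda$ with $\ell=\ln(y_+/y_-)$. For any stau mixing, therefore,
\begin{subequations}
\label{eq:yint}
\begin{align}
\int\!dy\,(\mathcal T_++\mathcal T_-)
&=\Big(2+\frac{4\hat s}{\lambda^2}\Big)(x\ell-2\lambda),\\
\int\!dy\,\mathcal T_0
&\ge\frac{4\hat s}{\lambda}\Big(1-\frac{r\ell^2}{\lambda^2}\Big).
\end{align}
\end{subequations}
Substitute $x=2\sqrt r\cosh\eta$, so that $\ell=2\eta$ and $dx=\lambda\,d\eta$.
The sum of the right-hand sides of~(\ref{eq:yint}) then has the primitive
\begin{align}
&4r\big[\eta\cosh2\eta-\tfrac32\sinh2\eta+2\eta\big]\nonumber\\
&+4(1+r)\big[\eta^2\coth\eta-\eta\big]\nonumber\\
&-8\sqrt r\,\big[2\eta\cosh\eta-3\sinh\eta+\eta^2/\sinh\eta\big].
\end{align}
It vanishes at $\eta=0$. At the upper limit $\eta=L/2$, with $L=\ln(1/r)$, it
equals
\begin{align}
F_0=(1-r)L^2-(5+2r-r^2)L+3(1-r)(3-r).
\end{align}

The terms that involve $h$ are finite for $r\to0$, and we evaluate them in this
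limit. Only $\mathcal T_+$ contributes, with $2w\,(h^2y-2h/x)$. This expression
decreases with $h$ for $h\le1/(xy)$. Because $xy\le y\le1-w$, it is smallest
when~(\ref{eq:hmax}) is saturated. Integrating over $w\le x\le1$ at fixed $w$
leaves
\begin{align}
\int_0^1\!dw\,\Big[\frac{4w\ln w}{1-w}+w\Big]=\frac92-\frac{2\pi^2}{3}=-2.08 .
\end{align}
Using $\sum_\chi|U_\chi|^2g_\chi^2\ge g_{\rm R}^2$, we arrive at
\begin{align}
\label{eq:BZ}
B_Z\ge\frac{\alpha\tan^2\theta_W}{4\pi}\,F=1.87\times10^{-4}F,
\end{align}
with $F=F_0-2.08$. The neglected terms in $F$ are of order $rL^2$. This is 7\% of
$F$ at $\mstau=0.8\,\TeV$ and 1\% at $1.5\,\TeV$.

A $Z$ boson decays hadronically with probability $0.699$. A hadronic decay
contains on average $1.05$ protons and antiprotons~\cite{PDG}, and hence, by
isospin, about $0.5$ neutrons. Each stau thus injects at least
$6.5\times10^{-5}F$ neutrons. Virtual photons and $W$ bosons add to this number
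and are left out. For a baryon-to-photon ratio of $6.12\times10^{-10}$, the
proton-to-entropy ratio is $6.55\times10^{-11}$. With~(\ref{eq:yield}), the
number of injected neutrons per background proton is
\begin{align}
\label{eq:Xinj}
\Xinj\ge6.95\times10^{-7}\,(\mstau/1\,\TeV)\,F .
\end{align}

\section{Neutron-induced D production}

Injected neutrons are captured into deuterium~\cite{RenoSeckel,Jedamzik}, part of
which is burnt again. Analytic estimates of this burning were given in
Refs.~\cite{Mukhanov,Kusakabe}. We need a lower bound on the surviving fraction
that includes the feedback of $^3$He.

Let $X_i=n_i/n_p$, with the index 3 denoting $^3$He. For $t\gtrsim400\,\s$,
photodisintegration of D is negligible and the Boltzmann equations read
\begin{subequations}
\label{eq:network}
\begin{align}
\dot X_{\rm D}={}&R_cX_n-R\XD^2-R_\gamma\XD\nonumber\\
&-R_t\XT\XD-R_hX_3\XD,\\
\dot X_n={}&S-(R_c+\tau_n^{-1})X_n+\tfrac12R_n\XD^2\nonumber\\
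&+R_t\XT\XD-R_3X_3X_n,\\
\dot X_{\rm T}={}&\tfrac12R_p\XD^2+R_3X_3X_n-R_t\XT\XD,\\
\dot X_3={}&\tfrac12R_n\XD^2+R_\gamma\XD-R_hX_3\XD-R_3X_3X_n .
\label{eq:He3}
\end{align}
\end{subequations}
Each $R_i$ is $n_p\langle\sigma v\rangle$. The indices $c,n,p,\gamma,t,h,3$ refer
in turn to $p(n,\gamma)$, D$(d,n)$, D$(d,p)$, D$(p,\gamma)$, T$(d,n)$,
$^3$He$(d,p)$, and $^3$He$(n,p)$, and $R=R_n+R_p$. The source of thermal neutrons
is $S=\Xinj e^{-t/\taustau}/\taustau$. The four fast reactions cancel in the
combination $W=\XD+X_n-X_3$:
\begin{align}
\label{eq:W}
\dot W=S-R\XD^2-2R_\gamma\XD-X_n/\tau_n .
\end{align}

With $T_9$ the temperature in units of $10^9\,$K, one has $t=178\,\s/T_9^2$ and
$n_p/N_{\rm A}=1.55\times10^{-5}\,T_9^3\,\mathrm{mol/cm^3}$. In units of
$\mathrm{cm^3\,mol^{-1}\,s^{-1}}$, we use
\begin{align}
\label{eq:rates}
\frac{N_{\rm A}R}{n_p}=3.1\times10^7\,T_9^{3/2},\qquad
\frac{N_{\rm A}R_\gamma}{n_p}=365\,T_9^{3/2}.
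\end{align}
The first expression lies 6--13\% above the fits of Ref.~\cite{SKM} for
$0.3\le T_9\le0.7$. The second reproduces the measured rate~\cite{LUNA} at
$T_9=0.5$. Both overestimate the burning at late times, which is conservative.
The fits of Ref.~\cite{SKM} also give $R_n\simeq0.52R$,
$R_3\simeq1.8\times10^4R_c$, and $R_c\tau_n\simeq(10^4\,\s/t)^{3/2}$.

We make two approximations. First, neutrons and tritons are scarce and react
quickly, so that they are in quasi-static equilibrium:\footnote{For
$t\gtrsim5\times10^3\,\s$, tritium burning becomes incomplete. The factor
$f(1-\varphi)$ found below is then replaced by the larger value
$f/(1+\varphi f)$.}
\begin{align}
R_cX_n=f\,\big(S+\tfrac12R\XD^2\big),\quad
f=\frac{1}{1+(t/10^4\,\s)^{3/2}} .
\end{align}
Then $\XD\simeq W+X_3$. We keep $f$ in the source term and set $f=1$ elsewhere,
since the difference is covered by the margin in~(\ref{eq:rates}).

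Second, we take the unperturbed $^3$He abundance to be constant,
$X_3=1.0\times10^{-5}$. With the rates of Ref.~\cite{SKM}, production and
destruction in~(\ref{eq:He3}) balance at $(0.9$--$1.1)\times10^{-5}$ for
$0.4\le T_9\le0.6$, and the final value is $1.04\times10^{-5}$~\cite{PRIMAT}. It
follows that $\varphi\equiv R_3X_3/R_c=0.18$. The perturbation of $X_3$ is kept.

Without a source, Eq.~(\ref{eq:W}) can now be integrated backwards from the final
abundance. We choose $\XD(\infty)=2.6\times10^{-5}$. This exceeds both the
observed and the predicted value, so linearizing around it overestimates the
burning on any allowed trajectory. With $2R_\gamma/R=2.35\times10^{-5}$ and
$\xi=\int_t^\infty2R_\gamma\,dt'=(260\,\s/t)^{5/4}$, the solution is
\begin{align}
z\equiv\frac{\XD}{X_3}=\frac{2.6\,e^{\xi}}{2.1-1.1\,e^{\xi}} .
\end{align}
It diverges at $t\simeq370\,\s$. Neutrons injected before that time end up in
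$^4$He, where they raise the mass fraction by at most about $10^{-4}$.

The perturbations obey
\begin{subequations}
\begin{align}
\delta\dot W&=-\Gamma\,\delta\XD+fS,\\
\delta\dot X_3&=\beta\,\delta\XD-\omega\,\delta X_3-\varphi fS ,
\end{align}
\end{subequations}
with $\delta\XD=\delta W+\delta X_3$. Eliminating $R_h$ through $\dot X_3=0$
gives
\begin{gather}
\Gamma=RX_3\,(2z+2.35),\qquad\beta=0.17\,RX_3\,z,\nonumber\\
\omega=RX_3\,z\,(0.26z+1.18).
\end{gather}
Let $I$ and $(1-q)I$ be the derivatives of the final $\XD$ with respect to $W(t)$
and $X_3(t)$. The adjoint equations are
\begin{subequations}
\begin{align}
\dot I/I&=\Gamma-\beta(1-q),\\
-\dot q&=\omega(1-q)+q\,\dot I/I ,
\end{align}
\end{subequations}
with $I=1$ and $q=0$ at $t=\infty$. The final excess is
$\Delta\XD=\int KS\,dt$, where
\begin{gather}
\label{eq:K}
K=fI_0\,(1-\varphi+\varphi q)\exp\int_t^\infty\!\beta(1-q)\,dt',\\
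I_0=\exp\Big(\!-\!\int_t^\infty\!\Gamma\,dt'\Big)
=e^{-\xi}\,(2.1-1.1\,e^{\xi})^2 .
\end{gather}

To bound $q$, we use $z$ as the variable. Since $-d\ln z/dt=RX_3(z+2.35)$,
\begin{align}
\label{eq:riccati}
(z+2.35)\frac{dq}{d\ln z}&=2z+2.35+(q-1)\,C,\\
C&=2.35+0.82z-0.26z^2+0.17zq ,\nonumber
\end{align}
with $q=0$ at $z=2.6$. The right-hand side is positive at $q=0$ and at $q=1$.
Thus $q\ge0$, and $q$ can cross 1 only once, from below.

Next, $\bar q=2\ln(z/2.6)$ is a supersolution of~(\ref{eq:riccati}) provided
$(\bar q-1)C\le2.35$ at $q=\bar q$. This condition holds for all $z$:
\begin{itemize}
\item For $z\le4.29$, one has $\bar q\le1$ and $C>0$.
\item For $4.29\le z\le6$, one has $\bar q-1<0.68$ and $C<1.9$.
\item For $z\ge6$, one has $\bar q>1$ and $C<0$.
\end{itemize}
Hence $q\le\bar q$.

While $q\le1$, Eq.~(\ref{eq:K}) gives $K\ge(1-\varphi)fI_0$. Once $q>1$, the
factor $1-\varphi+\varphi q$ exceeds 1. Because $\beta\,|dt|\le0.17\,d\ln z$, the
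exponent is then at least $-0.17\ln^2(z/4.29)$. In both cases,
\begin{align}
\label{eq:Kbound}
K\ge fI_0\,\min\big\{0.82,\;e^{-0.17\ln^2(z/4.29)}\big\}.
\end{align}
The right-hand side is positive. For $t>t_0$ it exceeds the simpler function
\begin{align}
\label{eq:Kmin}
K_{\min}=0.71\,\big[1-e^{-(t-t_0)/t_1}\big]\,e^{-t/t_2},
\end{align}
with $t_0=430\,\s$, $t_1=650\,\s$, and $t_2=1.6\times10^4\,\s$.
Table~\ref{tab:K} compares the two, including the points of closest approach.
Averaging~(\ref{eq:Kmin}) over the decay law gives $\Delta\XD\ge\Xinj\bar K$,
where
\begin{align}
\label{eq:Kbar}
\bar K=\frac{0.71\,e^{-\gamma t_0}}{\gamma\taustau\,(1+\gamma t_1)},\qquad
\gamma=\frac1{\taustau}+\frac1{t_2}.
\end{align}

\begin{table}
\caption{The background solution and the lower bounds on the fraction $K$ of
neutrons injected at time $t$ that survives as deuterium.}
\label{tab:K}
\begin{ruledtabular}
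\begin{tabular}{rccccc}
$t\,[\s]$&$z$&$I_0$&$f$&Eq.~(\ref{eq:Kbound})&$K_{\min}$\\ \hline
450  &15.4&0.047&0.991&0.035&0.021\\
500  &10.4&0.097&0.989&0.079&0.070\\
700  &5.52&0.297&0.982&0.239&0.231\\
1000 &4.04&0.499&0.969&0.397&0.389\\
1500 &3.34&0.677&0.945&0.524&0.522\\
2000 &3.09&0.767&0.918&0.577&0.571\\
5000 &2.74&0.922&0.739&0.559&0.519\\
15000&2.64&0.980&0.352&0.283&0.278\\
\end{tabular}
\end{ruledtabular}
\end{table}

This result can be compared with a full network calculation.
Ref.~\cite{Jedamzik} injects thermal neutrons with $\Omega_nh^2\simeq10^{-6}$ and
a decay time of $700\,\s$ at $\Omega_{\rm b}h^2=0.026$. There D/H rises from
$2.09\times10^{-5}$ to $3.25\times10^{-5}$, so that $\Delta\XD/\Xinj\simeq0.23$.
Our bound, $\bar K=0.18$, lies below this value, even though the higher baryon
density in that calculation favors burning.

The neutrons from $Z$ decays are fast, and they break up $^4$He before they
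thermalize. We account for this by writing
\begin{align}
\label{eq:DeltaD}
\Delta\XD\ge\kappa\,\Xinj\bar K .
\end{align}
To fix $\kappa$ we use the shower simulation of Ref.~\cite{Jedamzik}, which
includes $n\leftrightarrow p$ conversion. It treats a $200\,\GeV$ relic decaying
into $q\bar q$, with about one primary neutron per decay. Our $Z$ bosons carry a
similar or larger energy. The simulation offers two calibrations.

(i) For a relic density $\Omega h^2=10^{-4}$, i.e.\ $\Xinj=2.4\times10^{-5}$, and
a lifetime of $1500\,\s$, it finds $\Delta\XD=2.0\times10^{-5}$. With
$\bar K=0.32$, this corresponds to $\kappa=2.6$.

(ii) Even for $\taustau=200\,\s$, the mean injection time weighted with
$K_{\min}$ is $780\,\s$, i.e.\ $T\simeq40\,\keV$. At this temperature the shower
ends with $1.6$ neutrons per primary and about $1.6/3.6=0.44$ each of D, T, and
$^3$He. These four species contribute to the final D with the weights $K$, $I$,
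$K-I$, and $-qI$. Using $q\le\bar q$ at $t=830\,\s$, the sum is
$2.04K-0.44qI\gtrsim1.54\,I_0\simeq2.0\,K_{\min}$.

We therefore adopt $\kappa=2$. This value is an estimate taken from a
simulation. Results for $\kappa=1$, which ignores the shower, are quoted in
parentheses.

The observed abundance is
$\mathrm{D/H}=(2.508\pm0.029)\times10^{-5}$~\cite{PDG}. For the standard
prediction we take the low value $(2.439\pm0.037)\times10^{-5}$~\cite{PRIMAT},
which is supported by Ref.~\cite{Launders}. At the one-sided 95\% confidence
level,
\begin{align}
\label{eq:Dobs}
\Delta\XD\le1.5\times10^{-6}.
\end{align}
The prediction $(2.51\pm0.07)\times10^{-5}$~\cite{Pisanti} would give a tighter
limit.

\section{Lower limit on \boldmath{$\mhalf$}}

Combining~(\ref{eq:Xinj}), (\ref{eq:DeltaD}), and~(\ref{eq:Dobs}) yields
\begin{align}
\label{eq:master}
\kappa\,\frac{\mstau}{1\,\TeV}\,F(\mstau)\,\bar K(\taustau)\le2.16 .
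\end{align}
The function $\bar K$ rises to a broad maximum near $4500\,\s$ and equals $0.413$
at $5000\,\s$. For $\mstau>0.78\,(0.98)\,\TeV$, Eq.~(\ref{eq:master}) therefore
excludes an interval of lifetimes that extends up to the CBBN
limit~(\ref{eq:oldtau}). Table~\ref{tab:tau} lists the largest remaining
lifetime, together with the gravitino mass it allows through~(\ref{eq:life}). For
$1.2\,(1.5)\,\TeV\le\mstau\le3\,\TeV$, the entries are summarized by
\begin{align}
\label{eq:newtau}
\taustau\lesssim600\,(850)\,\s\;\frac{1\,\TeV}{\mstau}.
\end{align}

\begin{table}
\caption{Upper limits on the stau lifetime from~(\ref{eq:master}) and on the
gravitino mass from~(\ref{eq:life}). A dash means that only the CBBN limit
applies.}
\label{tab:tau}
\begin{ruledtabular}
\begin{tabular}{cccccc}
&&\multicolumn{2}{c}{$\kappa=2$}&\multicolumn{2}{c}{$\kappa=1$}\\
$\mstau\,[\TeV]$&$F$&$\taustau\,[\s]$&$\mgr\,[\GeV]$&$\taustau\,[\s]$&$\mgr\,[\GeV]$\\ \hline
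0.8&3.56&2310&36 &--  &--\\
0.9&4.56&1070&33 &--  &--\\
1.0&5.54&750 &36 &2570&66\\
1.2&7.43&500 &46 &960 &64\\
1.5&10.1&358 &68 &566 &86\\
2.0&14.1&265 &120&373 &142\\
2.5&17.6&221 &192&296 &222\\
3.0&20.7&196 &284&254 &324\\
\end{tabular}
\end{ruledtabular}
\end{table}

Now let $\mgr\ge50\,(90)\,\GeV$. Equations~(\ref{eq:life}) and~(\ref{eq:oldtau})
force $\mstau$ above the threshold of $0.78\,(0.98)\,\TeV$.
Table~\ref{tab:tau} then forces it above $1.2\,(1.5)\,\TeV$, where
(\ref{eq:newtau}) applies. Inserting~(\ref{eq:life}) gives
\begin{align}
\label{eq:newmstau}
\mstau\gtrsim1.77\,(1.62)\,\TeV\,\Big(\frac{\mgr}{100\,\GeV}\Big)^{1/2}.
\end{align}
For $\mstau>3\,\TeV$ this inequality also holds, because the dark matter density
then requires $\mgr<212\,\GeV$; see~(\ref{eq:NTP}) below.

Throughout the stau NLSP region of the CMSSM with $\mhalf\le6\,\TeV$, the scan of
Ref.~\cite{PS} gives $\mstau^2\le0.21\,\mhalf^2$. Hence
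\begin{align}
\label{eq:newm}
\mhalf\gtrsim3.8\,(3.5)\,\TeV\,\Big(\frac{\mgr}{100\,\GeV}\Big)^{1/2}.
\end{align}
At $\mgr=100\,\GeV$ this replaces the value $2.3\,\TeV$ from~(\ref{eq:oldm}).

The older D constraints can be compared at two points. In Ref.~\cite{PS06}, D
takes over from $^6$Li at $\taustau\simeq10^3\,\s$ and $\mgr\simeq40\,\GeV$, which
corresponds to $\mstau\simeq1\,\TeV$. We find $750\,\s$ there. This gain is
moderate, but the older curve applies to a purely right-handed stau and has not
been relaxed for the conversion effect of Ref.~\cite{KKMT}. Furthermore, a yield
of $10^{-13}$ was considered compatible with D at all lifetimes for masses up to
$10\,\TeV$~\cite{PS08}. Rescaling~(\ref{eq:master}) to that yield shows that, for
$\kappa=2$, this is no longer so above $2.6\,\TeV$.

The limits have a restricted scope. For $\mgr<50\,\GeV$ a stau lighter than
$0.78\,\TeV$ remains possible, and we do not improve on~(\ref{eq:oldm}). Like
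those of Ref.~\cite{PS}, our limits do not apply after late entropy
production~\cite{PS06} or where enhanced annihilation
violates~(\ref{eq:yield})~\cite{PS08,Ratz}. A moderate violation matters little.
Equation~(\ref{eq:master}) depends only on the product of $\kappa$ and the yield,
so halving the yield moves~(\ref{eq:newm}) from $3.8$ to $3.5\,\TeV$ for
$\mgr\ge90\,\GeV$.

\section{Upper bound on \boldmath{$\TR$}}

For a direct comparison with~(\ref{eq:oldTR}), we use the same thermally produced
gravitino density as Ref.~\cite{PS},
\begin{align}
\label{eq:TP}
\Omega^{\rm TP}h^2\simeq0.32\,\frac{10\,\GeV}{\mgr}
\Big(\frac{\mhalf}{1\,\TeV}\Big)^{2}\frac{\TR}{10^8\,\GeV}.
\end{align}
Each stau decay produces one further gravitino. With~(\ref{eq:yield}), this adds
\begin{align}
\label{eq:NTP}
\Omega^{\rm NTP}h^2&=\frac{\mgr\,Y_{\stau}}{3.64\times10^{-9}\,\GeV}\nonumber\\
&\ge0.0192\,\frac{\mgr}{100\,\GeV}\,\frac{\mstau}{1\,\TeV}.
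\end{align}
The sum of the two must not exceed $\Omega_{\rm dm}h^2\le0.122$~\cite{Planck}.

Both terms are bounded from below by~(\ref{eq:newmstau}). In~(\ref{eq:TP}), with
$\mhalf^2\ge\mstau^2/0.21$, the gravitino mass cancels. In~(\ref{eq:NTP}) it
enters with the power $3/2$. For $\mgr\ge50\,\GeV$ we obtain
\begin{align}
\label{eq:newTR}
\TR\lesssim2.6\times10^7\,\GeV\,
\Big[1-\Big(\frac{\mgr}{235\,\GeV}\Big)^{3/2}\Big].
\end{align}
For $\kappa=1$ and $\mgr\ge90\,\GeV$, the two numbers become
$3.1\times10^7\,\GeV$ and $250\,\GeV$.

Unlike~(\ref{eq:oldTR}), this bound decreases with $\mgr$. At $\mgr=100$ and
$200\,\GeV$ it gives $1.9\times10^7$ and $5.6\times10^6\,\GeV$, compared with
$7.8\times10^7$ and $8.9\times10^7\,\GeV$ from~(\ref{eq:oldTR}). Most of the gain
is due to deuterium. Combining~(\ref{eq:NTP}) with the CBBN limit alone would
give $6.3\times10^7$ and $4.9\times10^7\,\GeV$.

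The larger production rate of Ref.~\cite{RS}, which was used in
Ref.~\cite{Bailly} to find $\TR\lesssim\mathrm{few}\times10^7\,\GeV$, would
lower~(\ref{eq:newTR}) by a further factor of about two. The uncertainty of this
rate is discussed in Ref.~\cite{BGJ}.

Two consequences depend neither on $\TR$ nor on the production rate. The bracket
in~(\ref{eq:newTR}) must be positive. Together with~(\ref{eq:newmstau}), and
with~(\ref{eq:oldm}) for lighter gravitinos, this gives
\begin{align}
\label{eq:ceiling}
\mgr\lesssim235\,(250)\,\GeV,\qquad \mhalf\gtrsim25\,(22)\,\mgr .
\end{align}
The CBBN limit combined with~(\ref{eq:NTP}) allows about $360\,\GeV$ and
$10\,\mgr$, respectively.

\section{Conclusion}

We have derived analytic lower bounds on $Z$ emission in stau decays and on the
deuterium produced by the resulting neutrons. For a standard thermal history and
typical stau yields, they limit the lifetime of a $1.2$--$3\,\TeV$ stau to
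$500$--$200\,\s$. For $\mgr\ge50\,\GeV$, the CBBN limit on $\mhalf$ rises by a
factor of $1.6$--$1.8$, and the bound on $\TR$ falls by a factor that grows from
about 3 at $50\,\GeV$ to 16 at $200\,\GeV$. Gravitinos heavier than about
$235\,\GeV$ or than $\mhalf/25$ are excluded.

These numbers use the calibrated shower factor $\kappa=2$. Without any shower
multiplication, the limits on $\mhalf$ and $\mgr$ weaken by about 10\% and the
improvement starts at $\mgr=90\,\GeV$. A simulation of the showers from boosted
$Z$ bosons, with tools such as those of Ref.~\cite{Bianco}, would determine
$\kappa$ directly.

\end{document}
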